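\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Half Giroux torsion between arbitrary knot exteriors]{Stein fillable contact structures with half Giroux torsion\\ between arbitrary knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exteriors of any two non-trivial knots in $S^3$ are the two sides of a half Giroux torsion layer in a Stein fillable contact manifold. In fact, every gluing which does not match the longitudes acquires such a structure after sufficiently many twists along them. The same holds for a large class of rational homology solid tori.
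\end{abstract}

\maketitle

\section{Introduction}
Giroux torsion obstructs strong fillability \cite{Gay}, and Ghiggini conjectured that along a separating torus half of it is enough to make the contact invariant vanish. Min and Varvarezos \cite[Theorem 1.2]{MV} found counterexamples on splices of torus knots, and raised the question of fillability. Cavallo and Matkovi\v c \cite[Theorem 1.1]{CM} then used planar open books to produce Stein fillable structures with separating half Giroux torsion on certain Seifert fibred spaces. Their construction depends on the Seifert fibration, and it leaves open which manifolds can lie on the two sides of the layer. For knot exteriors we give the complete answer.

\begin{teo}
\label{teo:knots}
Let $K_1$ and $K_2$ be knots in $S^3$. Some gluing of their exteriors carries a Stein fillable contact structure with half Giroux torsion along the gluing torus if and only if both knots are non-trivial. In this case infinitely many such gluings are integral homology spheres.
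\end{teo}

We can say much more about which gluings work. Let $N$ be a rational homology solid torus. Its \emph{longitude} $\lambda$ is the slope which is torsion in $H_1(N)$, and $N(\lambda)$ is the corresponding Dehn filling. The \emph{genus} of $N$ is the least genus of a connected oriented surface in $N$ whose boundary is a non-empty family of coherently oriented longitudes.

Suppose that a torus $T$ splits a rational homology sphere $Y$ into $N_1$ and $N_2$; the two longitudes $\lambda_1$ and $\lambda_2$ are then different. Push $\lambda_i$ into $N_i$, with the framing given by $T$. We write $Y(m,n)$ for the result of $(-\frac1m)$-surgery on $\lambda_1$ and $(-\frac1n)$-surgery on $\lambda_2$. This is again a union of $N_1$ and $N_2$, with the gluing map changed by Dehn twists along the longitudes.

\begin{teo}
\label{teo:main}
Let $Y=N_1\cup_TN_2$ be a rational homology sphere. Suppose, for $i=1,2$, that $N_i$ is irreducible and that $N_i(\lambda_i)$ contains no non-separating sphere. If $N_i$ has genus one, suppose also that $H_1(N_i)$ has no $2$-torsion. Then for all sufficiently large $m$ and $n$ the manifold $Y(m,n)$ carries a Stein fillable contact structure with half Giroux torsion along $T$.
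\end{teo}

The pieces may be hyperbolic or toroidal, they need not fibre, and no positivity is asked of them. By Gabai's Property R \cite[Corollary 8.3]{Ga3} the hypotheses hold for the exterior of every non-trivial knot in $S^3$. Taking for $Y$ the splice gives the following family.

\begin{cor}
\label{cor:splice}
Let $K_1,K_2\subset S^3$ be non-trivial, and let $m$ and $n$ be large. The splice of the dual knots in $S^3_{-1/m}(K_1)$ and $S^3_{-1/n}(K_2)$ carries a Stein fillable structure with half Giroux torsion along the splicing torus.
\end{cor}

The twisting in Theorem \ref{teo:main} cannot be omitted. Indeed, $\Sigma(2,3,5,7)$ is a union of two torus knot exteriors, but by \cite[Theorem 1.1]{CM2} none of its fillable structures has half Giroux torsion, as pointed out in \cite{CM}. Some hypothesis on the pieces is needed as well, by the following consequence of \cite{MNW} and \cite{OS}.

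\begin{prop}
\label{prop:obstruction}
If a strongly fillable structure on $N_1\cup_TN_2$ has half Giroux torsion along $T$, then there is an open interval of slopes $s$ for which neither $N_1(s)$ nor $N_2(s)$ is an $L$-space.
\end{prop}

For example, the twisted $I$-bundle over the Klein bottle never occurs as a side.

\begin{remark}
We do not decide every case in which $N_i(\lambda_i)$ contains a non-separating sphere; the exterior of a Mazur knot in $S^1\times S^2$ is an undecided example. We make no claim about gluings which match the longitudes, and we give no explicit bound on $m$ and $n$.
\end{remark}

The proof takes one example from \cite{CM} as input, and replaces its two sides one at a time by attaching Weinstein handles. We first do this when the new side fibres over the circle, and then climb a sutured manifold hierarchy \cite{Ga1} by cutting and regluing along surfaces. The scheme of this induction is modelled on the one that Kronheimer and Mrowka \cite{KM} use for their closures, with Legendrian surgery in place of excision. The construction of contact structures from hierarchies goes back to Honda, Kazez and Mati\'c \cite{HKM}. The main difficulty is that each regluing costs an uncontrolled number of twists along the boundary of the surface. We therefore need a hierarchy which changes the boundary slope only once, and in the direction that preserves the torsion layer.

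\subsection*{AI statement} This paper was written by an AI system.

\section{Proofs}

Manifolds are oriented, and contact structures are positive and co-oriented. A contact form $\alpha=f(u)\dd x+g(u)\dd y$ on $T^2\times[a,b]$ is called \emph{invariant}, and the resulting contact manifold is a \emph{layer}. The form is closed on each torus, so it can be evaluated there on homology classes. The characteristic direction turns monotonically with $u$, and its total turn is the \emph{angle} of the layer. A half Giroux torsion layer is a layer of angle $\pi$ with rational boundary slope. Every layer of angle greater than $\pi$ contains one, and a layer in a closed contact manifold can always be extended slightly.

Let $X$ be a compact connected $3$-manifold bounded by tori. A \emph{spanning surface} is a connected, oriented, properly embedded surface $F$ which meets every boundary torus in a non-empty family of parallel, coherently oriented, essential curves. Cutting along $F$ gives a sutured manifold $M=X\setminus F$, and $X$ is recovered by gluing $R_+$ to $R_-$. A \emph{regluing} of $(X,F)$ is the result of any other gluing which induces the same bijection of boundary components.

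We call $F$ a \emph{page} of $(X,\xi)$ if $\xi$ has a contact form $\alpha$, invariant in a collar of $\partial X$ where $F$ is linear, such that $\dd\alpha>0$ on $F$ and $\alpha>0$ on $\partial F$. A page need not be a fibre. We use two standard facts.
\begin{enumerate}
\item[(F1)] In a layer, $\dd\alpha>0$ on $F$ means that $\alpha(\partial F)$ increases outwards. Hence such a form extends over any attached layer in which $\alpha(\partial F)$ does not pass from positive values to zero. If $\alpha(\partial F)$ stays positive then, after multiplying $\alpha|_X$ by a small constant, we can prescribe its germ at the new boundary among those with $\dd\alpha>0$ on $F$.
\item[(F2)] When a torus in the collar is made convex, a page becomes a convex surface whose dividing set consists of boundary-parallel arcs. So $M$ inherits a contact structure with convex boundary divided by the sutures, see \cite{HKM}. By Giroux flexibility, this structure and the germ along $\partial X$ determine $\xi$ up to isotopy relative to the boundary.
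\end{enumerate}

Our first lemma straightens the Reeb flow in the product part of $M$. Let $P\times I\subset M$ be a product sutured submanifold which contains the suture annuli, and such that every component of $P$ meets $\partial X$. We assume that on $\partial X$ the intervals are tangent to the kernel of a linear form $\omega$ with $\omega(\partial F)>0$. Let $\eta$ be the linear form on $\partial X$ which counts intersections with $F$, and let $r$ be an outward collar coordinate. Given a subsurface $B\subset P$, disjoint from $\partial P\setminus\partial X$, we write $B_\pm\subset F$ for the two ends of $B\times I$. All subsurfaces are taken radial in the collar.

\begin{lemma}
\label{lemma:normal}
Let $F$ be a page of a tight $(X,\xi)$. Let $F_0\subset F$ be a subsurface containing $B_\pm$, with a form $\beta_0$ such that $\dd\beta_0>0$, $\beta_0=r\omega$ near $\partial X$, and $\beta_0|_{B_+}=\beta_0|_{B_-}$. Suppose that every component of $F\setminus F_0$ and of $P\setminus B$ contains an arc of $\partial X$. Then there is an $r_0>0$ such that, for every large $C$, the following holds after an isotopy and the removal of a layer along $\partial X$: the surface $F$ is a page for a form $\alpha$ which equals $C\dd t+\beta_0$ on $B\times I$ and restricts to $C\eta+r_0\omega$ on the boundary.
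\end{lemma}
\begin{proof}
Let $G$ be the closure of $M\setminus(P\times I)$. There are arcs with ends on $\partial X$ which cut $P$ into discs and a collar of the sutures of $G$. By tightness, the product discs over these arcs can be made convex with one dividing arc each. Thus $\xi|_M$ arises from a structure on $G$ by attaching contact $0$- and $1$-handles. By \cite[Lemma 4.1]{CGHH} we can describe the structure on $G$ by a form which is Liouville on $R_\pm(G)$ and equals $C_1\dd t+\beta'$ near the suture annuli. Thickening along $R_+(G)$ makes $C_1$ the same for all of them.

Prolong the collar of $\partial X$ to $r=r_0$. For large $r_0$, Stokes' theorem assigns positive area to every component of $F\setminus F_0$ and of $P\setminus B$. So $\beta_0$ extends to a form $\beta$ on $F$, and $\beta_0|_B$ and $\beta'$ extend to a form $\beta_P$ on $P$, both with positive differential and equal to $r\omega$ near $\partial X$. Put $C_1\dd t+\beta_P$ on $P\times I$. The forms on $P$ with positive differential and these germs at $\partial P$ are a convex set, and one of them describes the handle attachments above. Hence we have recovered $\xi|_M$ up to isotopy.

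Now join $R_+$ to $R_-$ by $F\times[-1,1]$ with the form $C_2\dd t+\beta_t$, where $\beta_t$ interpolates linearly from the form on $R_+$ to $\beta$, and then to the form on $R_-$. This is a contact form for all large $C_2$, and it has the required properties. As $C$ grows, the boundary covector tends to the direction of $\eta$, so a layer can be attached to reach the original boundary. By (F2) the result is isotopic to $\xi$.
\end{proof}

Taking $B$ empty, we see that a tight manifold with a page has \emph{deep collars}: by removing a layer we can bring the boundary slope as close to that of $\partial F$ as we like, while $F$ remains a page.

\begin{lemma}
\label{lemma:reglue}
Let $F$ be a page of $(X,\xi)$ of positive genus. Every regluing of $(X,F)$ is obtained by Legendrian surgery in the interior of $X$, in such a way that $F$ remains a page.
\end{lemma}

The identification of the boundaries is only controlled up to Dehn twists along $\partial F$.

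\begin{proof}
A homologically non-trivial curve on a parallel copy of $F$ can be Legendrian realised, and surgery on it composes the gluing with a right-handed Dehn twist. By the chain relation we obtain the right-handed twists along all the other curves too. Collapse the $k$ components of $\partial F$ to punctures. In the pure mapping class group, write $f\geq f'$ when $ff'^{-1}$ is a product of right-handed twists. This relation is preserved by products and conjugation. The group is generated by the twists $\tau_c$ along non-separating curves, which are all conjugate, so it suffices to prove that $1\geq\tau_c$.

In genus one, take $k$ of the infinitely many sections of a generic pencil of plane cubics, and blow up until they are disjoint. The fibres remain reduced and nodal, so the monodromy relation gives $1\geq\tau_c$.

In higher genus we use a commutator trick, which we take from the constructions of arbitrarily long factorisations \cite{BV}. Let $U\subset F$ be a subsurface of full genus with one boundary component and no punctures, and let $\Delta$ be its boundary twist. The chain relation gives $\Delta\geq\tau_c$, which settles the case $k=1$. It also shows that each mapping class $\psi$ of $U$ satisfies $\Delta^l\geq\psi^{\pm1}$ for some $l$. Since $\Delta$ commutes with the mapping classes of $U$, for every curve $x\subset U$ and every $j$ we have
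\[\Delta^{2l}\geq(\tau_x^j\psi\tau_x^{-j})\psi^{-1}=\tau_x^j\tau_{\psi(x)}^{-j}.\]
The relation of a $3$-chain gives non-separating curves $x,x'\subset U$, disjoint from $c$ and from each other, with $\tau_x\tau_{x'}\geq\tau_c^4$. Hence there is an $l'$ such that
\[\Delta^{l'}\geq\tau_x^j\tau_c^{-j}\tau_{x'}^j\tau_c^{-j}\geq\tau_c^{2j}\]
for all $j>0$ and, by conjugation, for all non-separating $c\subset U$. Let $a,a'\subset U$ be non-separating curves which bound a pair of pants with $\partial U$. The daisy relation \cite[Lemma 3.5]{PV} on the $k$-punctured annulus between them gives $\tau_a^{k-1}\tau_{a'}\geq\Delta$. For large $j$ we obtain $\Delta^{2l'}\geq(\tau_a\tau_{a'})^{2j}\geq\Delta^{2l'+1}$, and so $1\geq\Delta\geq\tau_c$.
\end{proof}

Next we pass from one page to another. Let $S\subset X$ be a properly embedded oriented surface transverse to $F$. We assume that on each torus $\partial S$ is linear, coherently oriented and not antiparallel to $\partial F$; it may be empty. We also assume that $\Gamma=S\cap F$ is non-empty, and either has connected complement in $F$ or consists of parallel, coherently oriented, non-separating circles. For large $n$ we call the oriented sum $F'=nF+S$ a \emph{spiral}. Its complement is
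\begin{equation}
\label{eq:spiral}
X\setminus F'=M_S\cup(\Sigma\times I).
\end{equation}
Here $M_S$ is the result of decomposing $M$ along $S$, and $\Sigma$ is a chain of $n-1$ copies of $F\setminus\Gamma$, one side of $\Gamma$ in each copy being glued to the other side in the next. The two ends of the chain are attached to the new sutures which $\Gamma$ creates on $R_+$ and on $R_-$.

\begin{lemma}
\label{lemma:spiral}
Suppose that a connected spiral $F'$ is a page of a tight $(X,\xi)$. After an isotopy and the removal of an arbitrarily deep collar, $\xi$ has a form $\alpha$, invariant near the boundary, with $\dd\alpha>0$ on $F$. The number $\alpha(\partial F)$ is positive on the tori where $\partial F\cdot S\geq0$, and negative on the others. In particular, if $\partial S$ is empty or parallel to $\partial F$, then $F$ is a page of $(X,\xi)$.
\end{lemma}
\begin{proof}
Choose $\omega$ with kernel positively transverse to both $\partial F$ and $\partial S$. Where the middle copy of $F$ meets $S$, the two sheets of $F'$ are joined by product annuli and discs, one for each component of $\Gamma$. Let $B\times I$ be their neighbourhood in the product $P\times I$ formed by $\Sigma\times I$ and a collar of the suture annuli. Let $F_0\subset F'$ be the middle copy of $F\setminus\Gamma$, enlarged to contain $B_\pm$. Identifying $B_+$ with $B_-$ turns $F_0$ into $F$, so a Liouville form on $F$ pulls back to a form $\beta_0$ as in Lemma \ref{lemma:normal}. Since $n$ is large, every component of $F'\setminus F_0$ and of $P\setminus B$ reaches $\partial X$.

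Apply that lemma to $F'$. The Reeb field is transverse to $F_0$ and vertical in $B\times I$. Replace $B_+\cup B_-$ in $F_0$ by a single graph over $B$ which climbs from one end of $B\times I$ to the other. This gives a copy of $F$ positively transverse to the Reeb field, and we straighten its boundary along the linear Reeb flow. On each torus
\[\alpha(\partial F)=C\,(\partial F\cdot F')+r_0\,\omega(\partial F)=C\,(\partial F\cdot S)+r_0\,\omega(\partial F),\]
which gives the signs. The last claim follows from (F1).
\end{proof}

We now treat fibred pieces. Let $W$ be a compact connected contact manifold, invariant near its boundary tori and with rational boundary slopes. Collapsing the characteristic leaves of $\partial W$ gives a closed contact manifold with a transverse link $K$. We say that $W$ has an \emph{open book of slope $\lambda$} if $K$ is a proper sublink of the binding of a supporting open book, whose pages meet $\partial W$ with slope $\lambda$. We write $\Theta$ for the surface of genus two with one boundary component.

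\begin{lemma}
\label{lemma:book}
Suppose that $\partial W$ is connected.
\begin{enumerate}
\item[(a)] If $K$ is the transverse push-off of a Legendrian knot with contact framing $\lambda+1$, then $W$ has an open book of slope $\lambda$. In particular, $W$ always has an open book.
\item[(b)] If $W$ is the exterior of the positive torus knot $T_{2,5}$, with a tight structure for which the fibre $\Theta$ is a page, then after removing a layer it has a genus one open book of slope $\partial\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put the Legendrian knot $\ell$ on a page. Stabilise along an arc which leaves the binding, runs once around $\ell$ and returns. By \cite{BEV}, when this is done on the appropriate side, one of the two new binding components is the transverse push-off of $\ell$. The genus does not change. This component is a band sum, in the page, of $\ell$ and the unlinked core of the Hopf band, so its page framing is one less than that of $\ell$. This proves (a).

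By Li and Wang \cite[Theorem 1.3]{LW}, the Legendrian $T_{2,5}$ with $\mathrm{tb}=3$ lies on a genus one page of the standard $S^3$. So its push-off $K$, which has self-linking number $3$, is a binding component with page slope $2$. Two stabilisations along arcs parallel to $K$ lower the slope to $0$ and keep the genus. Now add $n$ right-handed twists parallel to $K$. We obtain a Stein fillable manifold, hence a tight one without Giroux torsion. In it $K$ has the same exterior, meridian of slope $-\frac1n$, and self-linking number $3=-\chi(\Theta)$. By \cite{EV}, a fibred transverse knot which attains the Bennequin bound in such a manifold is contactomorphic to the binding of the open book given by its fibration. By (F2), the same pair is obtained by collapsing $W$ along a torus of slope $-\frac1n$, which exists in a deep collar for large $n$.
\end{proof}

The next proof uses monodromies which permute boundary components, as in the theory of spinal open books \cite{LVW,MRW}.

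\begin{prop}
\label{prop:fibred}
Let $W$ lie in a Stein fillable manifold and have an open book of slope $\lambda$. Let $X$ have as many boundary tori as $W$, and fibre over the circle with fibre a spanning surface $F$. Suppose that $F$ has genus at least two, or else that $\partial W$ is connected and both $F$ and the open book have genus one. Then $W$ can be replaced by $X$, with $F$ a page of slope $\lambda$, so that the closed manifold remains Stein fillable.
\end{prop}
\begin{proof}
Let $F$ have genus $g$, and $k_i$ boundary components on the $i$-th torus. Reglue $X$ so that a non-separating curve of $F$ sweeps out a torus $S$. The spiral $F'=nF+S$ is a fibre of genus $g'=n(g-1)+1$, with $nk_i$ boundary components on the $i$-th torus. By Lemmas \ref{lemma:reglue} and \ref{lemma:spiral}, it is enough to replace $W$ by some fibred manifold with these data. For large $n$ we can stabilise the open book away from $K$ until its page is $F'$. Divide the binding into groups of sizes $nk_i$, each containing one component of $K$. We have to merge each group into a single torus.

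Number each group as $b_1,b_2,\dots$, and consider the permutations $(b_1b_2)(b_3b_4)\cdots$ and $(b_2b_3)(b_4b_5)\cdots$, acting on all groups at once. Each fixes at most two components per group, hence at most $2g'+2$ in total. So they are induced by hyperelliptic involutions $\iota_1$ and $\iota_2$ of $F'$.

For $\iota=\iota_j$ take an invariant Liouville form $\beta$ which equals $r\,\dd x$ near $\partial F'=\{r=1\}$, with $x\in\mathbb R/\Z$. Extend the mapping torus of $\iota$, with the form $\dd t+\beta$, up to $r=2$. There the characteristic leaves are closed, and each meets a boundary curve of $F'$ on its torus once. Collapsing them gives a closed contact manifold $Z_j$ with periodic Reeb flow. It is the link of a quasi-homogeneous singularity, and thus Stein fillable \cite{BdO}.

Choose the Thurston--Winkelnkemper form of our open book so that it induces these two Liouville forms on two of its pages. Take the Liouville connect sum with $Z_1$ and $Z_2$ along them. By Avdek's theorem \cite{Av} this operation is the attachment of a Weinstein cobordism $F'\times[-1,1]^2$, so it preserves Stein fillability. It takes place in the interior of $W$.

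The new piece is the union of a mapping torus of $F'$, with $\dd\alpha>0$ on the fibres, and a region $A\times S^1$ where the structure is $\ker(\dd x+\sigma)$ with $\dd\sigma>0$ on $A$. The surface $A$ consists of an annulus for each component of $K$ and a disc for every other binding component of the three summands, joined by the bands coming from $\partial F'\times[-1,1]^2$. By our choice of the permutations, the bands of each group form a tree. So $A$ has one component per group, and it is an annulus. The form $\sigma$ is rotationally invariant near both ends. By linear interpolation and Gray's theorem we can make it so everywhere. Then $A\times S^1$ is a union of layers with $\alpha(\partial F')>0$, and $F'$ is a page by (F1).
\end{proof}

\begin{remark}
\label{remark:glue}
Suppose that $\partial W$ and $\partial F$ are connected, and that $W$ is adjacent to a piece with a spanning surface $F^\circ$ meeting $\partial W$ in one curve of slope $\lambda$. Suppose that this piece has a form, invariant near $\partial W$, with $\dd\alpha>0$ on $F^\circ$ and $\alpha<0$ on that curve. Then by (F1) the two forms can be matched after the replacement, so that $\dd\alpha>0$ on $F^\circ\cup F$.
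\end{remark}

From now on we fix a Stein fillable manifold $W_0\cup L\cup O$, where $L$ is a separating half Giroux torsion layer. We say that $(X,F)$ is \emph{realisable} if $X$ has a contact structure with page $F$ which can be completed to a closed Stein fillable manifold as follows: to each boundary torus we attach a layer containing a torus with $\alpha(\partial F)=0$, and then a copy of $O$. Together with a deep collar and a collar of $\partial O$, such a layer has angle greater than $\pi$.

Every fibred pair with fibre of genus at least two is realisable. Indeed, take the connected sum, inside $W_0$, of one copy of the fixed manifold for each boundary torus. The open books of Lemma \ref{lemma:book}(a) can be summed away from $K$, and we apply Proposition \ref{prop:fibred}. The copies of $L$ contain tori of every slope.

We say that one pair \emph{reduces} to another if realisability of the second implies that of the first. By Lemmas \ref{lemma:reglue} and \ref{lemma:spiral}, a pair of positive genus reduces to each of its regluings, and to each connected spiral for which $\partial S$ is empty or parallel to $\partial F$. Our aim is to reduce the manifolds of Theorem \ref{teo:main} to fibred ones.

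We recall what we need about a taut sutured manifold $G$ with annular sutures and no closed components in $R_\pm(G)$. Call a decomposing surface \emph{groomed} if the decomposition is taut, and the surface meets each component of $R_\pm(G)$ either in arcs or in parallel, coherently oriented, non-separating circles. It may also have boundary circles in the suture annuli, oriented as the sutures.
\begin{enumerate}
\item[(G1)] Every non-zero class in $H^1(G)$ is dual to a groomed surface which crosses each suture always in the same direction \cite[Lemma 0.7]{Ga2}. Any union of its components is groomed, by \cite[Lemma 3.5]{Ga1}.
\item[(G2)] A finite sequence of decompositions along groomed surfaces without closed components turns $G$ into a product, see \cite[Theorem 4.2]{Ga1} and \cite[Theorem 8.2]{Ju}.
\item[(G3)] A finger move of the boundary across a suture, on the appropriate side, does not change the result of the decomposition \cite[Lemma 4.5]{Ju}. A non-separating circle can be led in this way to any suture of its component of $R_\pm(G)$.
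\end{enumerate}

A \emph{block} is such a manifold $G$, possibly disconnected, whose sutures are labelled \emph{inner} or \emph{outer} so that every component of $R_\pm(G)$ meets an inner suture. We write $\wh G$ for the result of attaching $2$-handles along the outer sutures, and cap off surfaces accordingly. A pair $(X,F)$ is a \emph{closure} of $G$ if
\[X\setminus F=G\cup(Q\times I),\]
where $Q$ is connected, has positive genus, meets $\partial X$, and is attached along all the inner sutures. The outer sutures then lie on $\partial X$.

\begin{lemma}
\label{lemma:enlarge}
A closure of $G$ reduces to closures of $G$, with the same number of boundary tori, in which $Q$ has arbitrarily many boundary components on $\partial X$. Once this number is fixed, the genus of $Q$ can be taken arbitrarily large.
\end{lemma}
\begin{proof}
For the first claim, reglue so that a non-separating curve of $Q$ sweeps out a torus, and pass to the spiral. For the second, add a handle to $Q$ and suppose that the new closure is realisable. Reglue it so that a subsurface $\Theta$ of the new $Q$ is mapped to itself by the periodic monodromy of $T_{2,5}$. Apply Lemma \ref{lemma:normal} with $B=F_0=\Theta$ and an invariant Liouville form. Then $\Theta$ is a page of its mapping torus $W$. By Lemma \ref{lemma:book}(b) and Proposition \ref{prop:fibred} we can replace $W$, minus a layer, by the mapping torus of a one-holed torus. By (F1) and Remark \ref{remark:glue}, this realises a regluing of the original closure.
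\end{proof}

\begin{lemma}
\label{lemma:step}
Let $S\subset G$ be groomed. Suppose that it meets the outer sutures only in circles and has no component which is closed in $\wh G$. Let $G'$ be the result of the decomposition, with the subannuli of the outer sutures as outer sutures. Then $G'$ is a block, and every closure of $G$ reduces to a closure of $G'$ with the same number of boundary tori.
\end{lemma}
\begin{proof}
By (G3) we may assume that every component of $\partial S$ which is not in an outer suture crosses inner sutures. Then every component of $R_\pm(G')$ meets an inner suture, so $G'$ is a block. Let there be $q$ positive and $q$ negative crossing points. The arcs of $\partial S$ in $R_\pm(G)$ define bijections $\sigma_\pm$ from the positive points to the negative ones. The cycles of $\sigma_-^{-1}\sigma_+$ correspond to the crossing components of $\partial S$. One more finger move raises $q$ by one and keeps the number of cycles, so we may assume that this permutation is even. By \cite{Be} it is then $u^{-1}v$ for two $q$-cycles $u$ and $v$. The bijection $\rho=v\sigma_+^{-1}$ satisfies $\rho\sigma_+=v$ and $\rho\sigma_-=u$.

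By Lemma \ref{lemma:enlarge} we can join the points paired by $\rho$ with disjoint arcs in $Q$ whose complement is connected. Extend $S$ by the vertical strips over these arcs. The extended surface meets each of $R_\pm(X\setminus F)$ in one non-separating circle. Reglue so that these two oriented circles match, and pass to the spiral, which is connected and has the same boundary slopes. By \eqref{eq:spiral} it is a closure of $G'$: the new $Q$ is the union of $\Sigma$ and the old $Q$ cut along the arcs.
\end{proof}

The next lemma is the only place where the boundary slope changes. For homological reasons it must then change in the opposite direction on other tori. We create these tori for the purpose, and fill them in afterwards.

\begin{lemma}
\label{lemma:cross}
Let $(X,F)$ be a closure of $G$ with $\partial X$ connected. Suppose that a class in $H^1(G)$ takes the same value $d>0$ on all the outer sutures. Then $(X,F)$ reduces to a closure of a block without outer sutures.
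\end{lemma}
\begin{proof}
Take a dual surface $S$ as in (G1), discard its closed components, and let $G'$ be the result of the decomposition. The surface crosses each outer suture $d$ times, positively. After finger moves across inner sutures, every component of $\partial S$ crosses a suture.

We first describe an extension of $S$ combinatorially. Mark $d$ points on each component of $\partial Q\cap\partial X$. By Lemma \ref{lemma:enlarge} we may assume that there are enough of them to join every positive crossing point on an inner suture to its own marked point. Join each remaining marked point, and each negative crossing point, to its own point of a new set $J$. Let $E$ consist of the marked points and the crossing points on outer sutures. Following the joining arcs and the arcs of $\partial S\cap R_\pm(G)$ gives two bijections $t_\pm:J\to E$. Every suture annulus of $X\setminus F$ carries $d$ points of $E$, so we can arrange that the gluing of $R_+$ to $R_-$ induces a permutation $\nu$ of $E$. Put $\kappa=t_-^{-1}\nu t_+$.

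Now make the genus of $Q$ large. For each cycle of $\kappa$ remove a copy of $\Theta$ from $Q$, and place the points of the cycle in their cyclic order on the new boundary circle. Draw the joining arcs in the remaining surface $Q^\circ$, disjointly and with connected complement, and extend $S$ by the strips over them. In $M^\circ=G\cup(Q^\circ\times I)$ the extended surface meets $R_\pm$ in two systems of arcs from $E$ to $J$. Both have connected complement, because every region of $R_\pm(G)\setminus\partial S$ meets an inner suture: the negative end of each arc lies on one. The maps $\nu$ and $\kappa$ match the two systems, and preserve the cyclic order on every boundary circle. So they extend to a diffeomorphism $R_+\to R_-$ matching the arcs.

Let $(X^\circ,F^\circ)$ be the result of this gluing, and $\bar S$ the glued surface. Besides the original torus, $X^\circ$ has one auxiliary boundary torus for each cycle of $\kappa$. Filling these with mapping tori of $\Theta$ gives a regluing of $(X,F)$. The number $\partial F^\circ\cdot\bar S$ is positive on the original torus and negative on the auxiliary ones. The spiral $F'=nF^\circ+\bar S$ is connected. By \eqref{eq:spiral}, $(X^\circ,F')$ is a closure of $G'$ with all sutures inner; here we absorb a collar of the suture annuli into the product part.

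Suppose that $(X^\circ,F')$ is realisable. Lemma \ref{lemma:spiral} gives a form with $\dd\alpha>0$ on $F^\circ$. At each boundary torus, write $\lambda$ and $\lambda'$ for the slopes of $F^\circ$ and $F'$. The attached layer starts arbitrarily close to $\lambda'$ and continues at least until the slope is $\lambda'$ again, so it passes through $\lambda$. On the original torus $\alpha(\partial F^\circ)>0$, as realisability requires.

On an auxiliary torus $\alpha(\partial F^\circ)<0$. Let $s$ be the first Farey neighbour of $\lambda$ which the layer meets after $\lambda'$. Extend $\alpha$ by (F1) up to the torus of slope $s$, and let $W$ be everything beyond it. When $s$ is taken as the meridian, $\lambda$ is an integer slope, and $\lambda+1$ is the Farey neighbour of $\lambda$ which precedes $s$. By the choice of $s$, the layer meets $\lambda+1$ after $\lambda$, and no later than its return to $\lambda'$. A leaf of this slope is a Legendrian approximation of the collapsed knot, with contact framing $\lambda+1$. So $W$ has an open book of slope $\lambda$ by Lemma \ref{lemma:book}(a). Using Proposition \ref{prop:fibred} and Remark \ref{remark:glue}, we replace each such $W$ by a mapping torus of $\Theta$. This realises a regluing of $(X,F)$.
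\end{proof}

It remains to find a first closure, and then a class to which Lemma \ref{lemma:cross} applies. When $\partial X$ is connected, we write $\wh X$ for its filling along $\partial F$, $\wh F$ for the capped surface, and $\wh M$ for $\wh X$ cut along $\wh F$. Consider the condition
\begin{equation}
\label{eq:star}
\text{$M$ is taut, and $\wh X$ is the sum of an irreducible manifold and a rational homology sphere.}
\end{equation}

\begin{lemma}
\label{lemma:first}
Let $N$ satisfy the hypotheses of Theorem \ref{teo:main}, and let $F_N$ be a spanning surface of least genus. Then $(N,F_N)$ reduces to a closure, with connected boundary, of a block $G$ of the following kind: $G$ is obtained by decompositions from $X\setminus F$, for a pair $(X,F)$ satisfying \eqref{eq:star}, and its outer sutures are subannuli of those of $X\setminus F$.
\end{lemma}
\begin{proof}
The pair $(N,F_N)$ has positive genus and satisfies \eqref{eq:star}, because $N(\lambda)$ has $b_1=1$ and no $S^1\times S^2$ summand. Let $(X,F)$ be any pair of genus $g\geq1$ which satisfies \eqref{eq:star}.

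The image $\Lambda$ of $H^1(\wh M;\Q)$ in $H^1(\wh R_+;\Q)\oplus H^1(\wh R_-;\Q)$ is Lagrangian. We claim that it contains a pair $(x,y)$ of primitive integral classes. If $\Lambda$ is not the graph of an isomorphism, it contains non-zero elements $(x,0)$ and $(0,y)$, and the claim is clear. Otherwise it is the graph of a map of determinant $\pm1$. In suitable integral bases this map is diagonal, with positive entries $d_1,\dots,d_{2g}$ and $d_{i+1}/d_i\in\Z$. Then $1/d_1$ and $d_{2g}$ are integers, and we take $x=e_1/d_1+e_{2g}$.

By (G1), a multiple of $(x,y)$ gives a groomed surface in $M$ which meets the sutures only in circles, and meets $R_+$ and $R_-$ in the same positive number of circles. Let $S$ be a minimal union of its components with the last property. Decomposing along $S$ gives a block $G$, whose inner sutures are created by the circles on $R_\pm$. Reglue so that these circles match, and let $F'$ be the spiral. The copies of $F$ join the circles on $R_+$ bijectively to those on $R_-$, so $F'$ is connected by minimality. Its complement is $G\cup(\Sigma\times I)$.

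Suppose that $g\geq2$. Then every component of $\Sigma$ has positive genus. Choose a non-separating curve in each, reglue along $F'$ so that these curves sweep out tori, and pass to the spiral. The product part becomes connected, and we have a closure of $G$.

Now let $(X,F)=(N,F_N)$ have genus one. The torus $\wh F$ is incompressible, since there is no non-separating sphere. So every component of $\wh S$ has $\chi\leq0$, and regluing along $\wh F$ preserves the second half of \eqref{eq:star}. If $\chi(\wh S)<0$, then $F'$ has genus at least two and taut complement, and the previous case applies to it.

Otherwise $\wh S$ consists of annuli. There is no Klein bottle in $\wh M$, because $H_2(N(\lambda);\Z/2)$ is generated by $\wh F$. So no annulus has both ends, coherently oriented, on the same boundary torus. By minimality, $\wh S$ is then a single annulus from $\wh R_+$ to $\wh R_-$. If $\Lambda$ is not a graph, this cannot happen for both $(x,y)$ and $(x,-y)$. Indeed, after removing trivial circles of intersection, the oriented sum of the two annuli would contain either an annulus with coherent ends on $\wh R_+$, or two disjoint annuli which form a Klein bottle with two annuli in $\wh R_\pm$. So we may assume that $\Lambda$ is a graph. Then some $z\in2H^1(\wh G)$ takes a value $b>0$ on the core of $\wh S$.

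In this case $\wh R_\pm(G)$ and the capped surface $\wh\Sigma$ are annuli between the two inner sutures. Take a surface $S'$ dual to $z$ as in (G1), and discard the components which are closed in $\wh G$. It meets each of $\wh R_\pm(G)$ in $b$ spanning arcs. Extend it by strips over $b$ parallel arcs across $\Sigma$. The extension meets the two sides of $F'$ in $\gcd(b,j)$ and $\gcd(b,j+e)$ circles. Here $j$ can be chosen freely by shifting the arcs, and $e$ is the value of $z$ on a curve in $\partial\wh G$. Since $e$ is even, we can make both numbers equal to one. The two circles are non-separating, so we reglue to match them and pass to the spiral. The product part is now a punctured annulus whose two ends are joined by the $b$ pieces of $\Sigma$. It is connected and has positive genus, so we have a closure of the block obtained from $G$ by decomposing along $S'$.
\end{proof}

\begin{prop}
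\label{prop:realise}
The pair $(N,F_N)$ is realisable, with either orientation of $F_N$.
\end{prop}
\begin{proof}
Let $G$ and $(X,F)$ be as in Lemma \ref{lemma:first}, so that $\wh G\subset\wh M\subset\wh X$. Consider the connected, orientable, incompressible surfaces of positive genus in $G$ whose boundary, if any, lies in the outer sutures. Let $h(G)$ be the largest number of such surfaces which are disjoint and pairwise non-parallel; it is finite by Haken's finiteness theorem. Compress the complement of the outer sutures in $\partial G$ as far as possible. This writes $G$ as a submanifold $H$ with $1$-handles attached.

Suppose that a component of $\partial\wh H$ has positive genus. Pushing it inside gives one of the surfaces $V$ just considered. Some $z\in H^1(\wh H)$ is non-zero on $\wh V$, and $z$ extends to $\wh G$. Take a dual surface $S\subset G$ as in (G1). Discard the components which are closed in $\wh G$; this does not change the restriction of the dual class to $V$. Then Lemma \ref{lemma:step} applies, and we claim that $h(G')<h(G)$.

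Take a maximal family of surfaces in $G'$. They are incompressible in $G$, because $S$ is. They remain non-parallel, because every component of $S$ reaches $\partial G$ away from the outer sutures, and so misses any region of parallelism. They can be isotoped off the co-cores of the $1$-handles, and hence off $V$. None of them is parallel to $V$, since the class dual to $S$ vanishes on $G'$. This proves the claim.

After finitely many steps we may therefore assume that $\partial\wh H$ consists of spheres. By \eqref{eq:star}, every sphere in $\wh X$ bounds a rational homology ball, and such a ball cannot contain the non-separating surface $\wh F$. So every component of $\wh H$ lies in a rational homology ball, and $H_2(\wh G;\Q)=H_2(\wh H;\Q)$ maps to zero in $H_2(\wh X;\Q)$. A relation $\sum a_j\gamma_j=0$ in $H_1(G;\Q)$ among the outer sutures gives a $2$-cycle in $\wh G$ which meets the core of the filling $\sum a_j$ times. Hence $\sum a_j=0$ for every relation, and some class in $H^1(G)$ takes the same positive value on all the $\gamma_j$.

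By Lemma \ref{lemma:cross} we reduce to a closure of a block without outer sutures. By (G2) and Lemma \ref{lemma:step} we reduce further to a closure of a product, and by Lemma \ref{lemma:enlarge} we can take it of genus at least two. This pair is fibred, so it is realisable.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $F_i\subset N_i$ be spanning surfaces of least genus, and orient $\lambda_i$ as $\partial F_i$. Apply Proposition \ref{prop:realise} to $N_1$, taking for $W_0\cup L\cup O$ an example from \cite[Theorem 1.1]{CM}. The result is a Stein fillable manifold with a half Giroux torsion layer, one side of which is $N_1$ with page $F_1$. Use this as the fixed manifold, with $O=N_1$, and apply the proposition to $N_2$. We obtain a Stein fillable manifold $N_1\cup L'\cup N_2$, where each $F_i$ is a page and $L'$ is a layer of angle greater than $\pi$. It remains to correct the gluing.

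Orient $H_1(T)$ so that the characteristic direction $v$, defined by $\alpha=\det(\cdot,v)$, turns anticlockwise from $N_1$ to $N_2$. This orientation depends only on that of $N_1$. If we include the deep collars on both sides, $v$ sweeps out an open arc from $\lambda_1$ to $w=-\lambda_2$, of length greater than $\pi$. Let $w_*$ be the class of $-\lambda_2$ in the given manifold $Y$. We may choose the orientation of $F_2$ at the outset so that $\det(\lambda_1,w_*)<0$. After twisting $Y$ along $\lambda_1$, the vector $w_*$ lies just beyond $-\lambda_1$, and so within our arc.

Choose primitive vectors $w=w_0,w_1,\dots,w_p=w_*$, going backwards along the arc, with $\det(w_{j+1},w_j)=1$. Legendrian surgery on a closed leaf of class $\pm e$ in a layer gives again a layer, in which the part beyond the leaf is turned backwards by the Dehn twist
\[x\longmapsto x+\det(e,x)\,e,\]
see \cite{DG} and \cite[Lemma 3.8]{BE}. For $e=w_{j+1}-w_j$ this sends $w_j$ to $w_{j+1}$. At each stage the arc is longer than $\pi$, so a leaf of this slope exists. After $p$ surgeries we have a Stein fillable manifold, still with a layer of angle greater than $\pi$, in which the pair of oriented longitudes is isomorphic to that of $Y$. This pair determines the gluing up to twists along $\lambda_1$ and $\lambda_2$, so the manifold is $Y(m_0,n_0)$ for some integers $m_0$ and $n_0$.

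Finally, as in Lemma \ref{lemma:reglue}, a right-handed twist along a component of $\partial F_i$ is realised by Legendrian surgery in the interior of $N_i$, away from the layer. This gives $Y(m,n)$ for all $m\geq m_0$ and $n\geq n_0$.
\end{proof}

\begin{proof}[Proofs of Corollary \ref{cor:splice} and Theorem \ref{teo:knots}]
Let $Y$ be the splice of two non-trivial knots. A longitude pushed into the exterior is isotopic to the knot in $S^3$, so $Y(m,n)$ is the splice of the two dual knots, and it is an integral homology sphere. Theorem \ref{teo:main} applies to it. Conversely, if one knot is trivial then $T$ bounds a solid torus. A half Giroux torsion layer contains a closed leaf of meridional slope, and this leaf bounds an overtwisted disc.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Extend the layer slightly. For every rational $s$ in some open interval, it contains a layer of angle $\pi$ with boundary slope $s$. This is the Giroux domain of an annulus. By \cite[Theorem 6.1]{MNW}, attaching a handle along it turns a strong filling into a connected weak filling of $N_1(s)\sqcup N_2(s)$. By \cite[Theorem 1.4]{OS}, an $L$-space is never a component of the disconnected boundary of such a filling.
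\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. \textbf{19} (2021).
\bibitem{BEV} K. Baker, J. Etnyre and J. Van Horn-Morris, \emph{Cabling, contact structures and mapping class monoids}, J. Differential Geom. \textbf{90} (2012).
\bibitem{BE} J. Baldwin and J. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. \textbf{357} (2013).
\bibitem{BV} R. \.I. Baykur and J. Van Horn-Morris, \emph{Topological complexity of symplectic 4-manifolds and Stein fillings}, J. Symplectic Geom. \textbf{14} (2016).
\bibitem{Be} E. Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser. A \textbf{12} (1972).
\bibitem{BdO} F. Bogomolov and B. de Oliveira, \emph{Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. \textbf{207} (1997).
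\bibitem{CM} A. Cavallo and I. Matkovi\v c, \emph{Stein fillable contact structures with half Giroux torsion}, arXiv:2610.24922.
\bibitem{CM2} A. Cavallo and I. Matkovi\v c, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.
\bibitem{CGHH} V. Colin, P. Ghiggini, K. Honda and M. Hutchings, \emph{Sutures and contact homology I}, Geom. Topol. \textbf{15} (2011).
\bibitem{DG} F. Ding and H. Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001).
\bibitem{EV} J. Etnyre and J. Van Horn-Morris, \emph{Fibered transverse links and the Bennequin bound}, Int. Math. Res. Not. (2011).
\bibitem{Ga1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).
\bibitem{Ga2} D. Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. \textbf{26} (1987).
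\bibitem{Ga3} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. \textbf{26} (1987).
\bibitem{Gay} D. Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. \textbf{10} (2006).
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. \textbf{4} (2000).
\bibitem{Ju} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).
\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).
\bibitem{LW} Y. Li and J. Wang, \emph{The support genus of certain Legendrian knots}, J. Knot Theory Ramifications \textbf{21} (2012).
\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I}, arXiv:1810.12017.
\bibitem{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013).
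\bibitem{MRW} H. Min, A. Roy and L. Wang, \emph{Spinal open books and symplectic fillings with exotic fibers}, preprint (2024).
\bibitem{MV} H. Min and K. Varvarezos, \emph{Bordered contact invariants and half Giroux torsion}, arXiv:2506.14050.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).
\bibitem{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14} (2010).
\end{thebibliography}

\end{document}
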